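\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\varps}{\varepsilon}
\newcommand{\tens}{\otimes}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Irred}{\operatorname{Irred}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\diag}{\operatorname{diag}}
\DeclareMathOperator*{\Av}{Av}

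\title{Ring theoretical characterizations of coamenability for quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum groups, amenability, Ore rings, strong rank condition}

\begin{document}

\begin{abstract}
We prove converses to the theorems of Kyed and Thom on the Hopf algebras of coamenable quantum groups. An arbitrary compact quantum group is coamenable if and only if the tensor square of its Hopf algebra satisfies the strong rank condition. In the exact Kac case the Hopf algebra itself suffices, so that, if it is a domain, it is an Ore domain precisely when the quantum group is coamenable.
\end{abstract}

\maketitle

\section{Preliminaries on quantum groups}

Let $\GG$ be a compact quantum group with separable underlying $C^*$-algebra; our reference for the general theory is \cite{NT}. We write $\Pol(\GG)$ for its Hopf $*$-algebra, $\Delta$ for the comultiplication and $h$ for the Haar state. We view $\Pol(\GG)$ both as a dense subspace of the GNS-space $L^2(\GG)$ and as an algebra of left multiplication operators on it, with norm closure $C(\GG)_\red$ and weak closure $L^\infty(\GG)$. The quantum group is \emph{of Kac type} when $h$ is a trace, and \emph{coamenable} when the counit is bounded on $C(\GG)_\red$.

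Algebraic tensor products are denoted by $\odot$, and tensor products of $C^*$-algebras are minimal. The product $\GG_1\times\GG_2$ has Hopf algebra $\Pol(\GG_1)\odot\Pol(\GG_2)$ and reduced $C^*$-algebra $C(\GG_1)_\red\tens C(\GG_2)_\red$. It is therefore coamenable, or of Kac type, if both factors are. The trace norm and the Hilbert--Schmidt norm are written $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\tr$ is the normalized trace on a matrix algebra.

A finite dimensional unitary corepresentation $u$ has a size $n_u$ and a character $\chi(u)=\sum_iu_{ii}$. We fix a set $\Irred(\GG)$ of representatives of the irreducible ones. For a finite set $F\subseteq\Irred(\GG)$, let $W_F$ be the span of the matrix coefficients of its members, let $P_F$ be the orthogonal projection of $L^2(\GG)$ onto $W_F$, and put
\[
|F|=\dim_\CC W_F=\sum_{\alpha\in F}n_\alpha^2 .
\]
If $S$ is another finite set, then $SF$ denotes the set of irreducible components of the tensor products of a member of $S$ with a member of $F$. Thus $W_{SF}$ is the linear span of $W_SW_F$. We will use the quantum versions of the criteria of F{\o}lner and Kesten in the following form.

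\begin{thm}[{\cite[Sections 3 and 4]{Kyed}, \cite[Section 2.7]{NT}}]\label{criteria}
If $\GG$ is coamenable, then for each finite $S\subseteq\Irred(\GG)$ and each $\varps>0$ there is a finite $F\subseteq\Irred(\GG)$ with $|FS|<(1+\varps)|F|$. If $\GG$ is not coamenable, then $\|\chi(v)\|<n_v$ for some finite dimensional unitary corepresentation $v$.
\end{thm}

From F{\o}lner's condition Kyed and Thom \cite[Theorems 3.1 and 3.4]{KT} deduced two facts about a coamenable $\GG$ of Kac type: an element of $\Pol(\GG)$ which is not a left zero-divisor acts injectively on $L^2(\GG)$, and $\Pol(\GG)$ satisfies the Ore condition whenever it is a domain. Our purpose is to show that properties of this kind force coamenability. In order to include rings with zero-divisors we use the following standard notion.

\begin{defi}[\cite{Lam}]
A matrix $T\in\MM_{m\times n}(A)$ over a ring $A$ is called injective if left multiplication $T\colon A^n\to A^m$ is injective. The ring satisfies the strong rank condition if this can only happen when $n\leq m$.
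\end{defi}

\begin{thm}\label{main}
Consider either of the following two situations:
\begin{itemize}
\item[(a)] $\GG$ is an arbitrary compact quantum group and $\HH=\GG\times\GG$;
\item[(b)] $\GG$ is of Kac type, $C(\GG)_\red$ is an exact $C^*$-algebra, and $\HH=\GG$.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(i)] $\GG$ is coamenable.
\item[(ii)] $\Pol(\HH)$ satisfies the strong rank condition.
\end{itemize}
If $\Pol(\HH)$ is a domain, they are also equivalent to:
\begin{itemize}
\item[(iii)] $\Pol(\HH)$ satisfies the right Ore condition with respect to its non-zero elements.
\end{itemize}
If $\GG$ is of Kac type, they are also equivalent to each of:
\begin{itemize}
\item[(iv)] Every injective $T\in\MM_{m\times n}(\Pol(\HH))$ has trivial kernel on $L^2(\HH)^n$.
\item[(v)] $\dim_{L^\infty(\HH)}\Tor_p^{\Pol(\HH)}(L^\infty(\HH),X)=0$ for all $p\geq1$ and all left modules $X$.
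\end{itemize}
\end{thm}

\begin{rem}
The new implications are those leading to (i). For duals of discrete groups they follow, without any exactness assumption, from the work of Bartholdi and Kielak \cite{BK}; see also \cite{KL}. That proof is combinatorial and uses the basis of group elements. Beyond groups, the closest results known to us assume the existence of almost invariant subspaces \cite{AK,Bar}. The Ore condition alone does not provide such subspaces, since there are non-amenable skew fields \cite{Elek}. In situation (b) we actually determine the supremum of the ratios $n/m$ of injective matrices with prescribed support (Theorem \ref{sharp}), which appears to be new for exact groups as well.

We do not decide whether $\HH=\GG$ can be taken for every $\GG$. Outside the exact Kac case, our characterization uses two tensor factors.
\end{rem}

\section{The expansion constant}

For a non-empty finite set $S\subseteq\Irred(\GG)$ we define the \emph{expansion constant}
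\[
\iota(S)=\inf_F\frac{|SF|}{|F|},
\]
where $F$ runs through the non-empty finite subsets of $\Irred(\GG)$. It has a spectral counterpart. For a Hilbert space $H$ and a unitary $u\in\MM_d(B(H))$, put
\[
\Phi_u(x)=(\tr\tens\id)\big(u(1\tens x)u^*\big)=\frac1d\sum_{i,j}u_{ij}xu_{ij}^* .
\]
We regard $\Phi_u$ as an operator on the Hilbert space of Hilbert--Schmidt operators on $H$, and $\|\Phi_u\|$ always means the corresponding norm. Since $\Phi_u$ is the compression of conjugation by $u$ to the operators of the form $1\tens x$, it is a contraction.

\begin{prop}\label{expansion}
For any compact quantum group $\GG$ the following holds.
\begin{itemize}
\item[(i)] If $T\in\MM_{m\times n}(W_S)$ is injective, then $n/m\leq\iota(S)$.
\item[(ii)] If $u$ is a finite dimensional unitary corepresentation with entries in $W_S$, then $\iota(S)\geq\|\Phi_u\|^{-2}$. In particular $\iota(S)\geq1$.
\item[(iii)] If $\GG$ is coamenable, then $\iota(S)=1$ for all $S$.
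\item[(iv)] If $\|\chi(v)\|<n_v$, then $u=1\oplus v$ satisfies $\|\Phi_u\|<1$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), note that $T$ maps $W_F^n$ into $W_{SF}^m$, so that $n|F|\leq m|SF|$. In (ii) we have $u_{ij}P_F=P_{SF}u_{ij}P_F$, and hence
\[
|F|=\Tr(\Phi_u(P_F))=\Tr(P_{SF}\Phi_u(P_F))\leq\|\Phi_u\|\,|SF|^{1/2}|F|^{1/2}.
\]
Part (iii) follows from (ii) and Theorem \ref{criteria}, because passing to conjugate corepresentations gives $|S\bar F|=|F\bar S|$.

To prove (iv), let $\kappa$ be the unitary antipode, a $*$-anti-automorphism of $\Pol(\GG)$. After a unitary change of basis, which affects neither $\Phi_v$ nor $\chi(v)$, there are numbers $q_i>0$ with $\kappa(v_{ji})=q_iq_j^{-1}v_{ij}^*$. Identify the Hilbert--Schmidt operators with $L^2(\GG)\tens\overline{L^2(\GG)}$. Right multiplication by $\kappa(a)$ defines a $*$-representation $\pi$ of $\Pol(\GG)$ on the second factor. The unitary $a\tens\eta\mapsto\sum a_{(1)}\tens\pi(a_{(2)})\eta$ shows that $(\id\tens\pi)\Delta$ is a multiple of the GNS-representation. Applying this to $\chi(v)$ gives
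\begin{align}\label{fell}
\Big\|\sum_{i,j}q_iq_j^{-1}v_{ij}xv_{ij}^*\Big\|_2\leq\|\chi(v)\|\,\|x\|_2 .
\end{align}
Suppose that $\Phi_u=(1+n_v)^{-1}(\id+n_v\Phi_v)$ has norm one. Then there are $x_k$ with $\|x_k\|_2=1$ and $\operatorname{Re}\langle x_k,\Phi_v(x_k)\rangle\to1$, and therefore
\[
\sum_{i,j}\|v_{ij}x_k-x_kv_{ij}\|_2^2=2n_v\big(1-\operatorname{Re}\langle x_k,\Phi_v(x_k)\rangle\big)\longrightarrow0 .
\]
Along a subsequence, the limits
\[
t_{ij}=\lim_k\langle x_k,v_{ij}x_kv_{ij}^*\rangle=\lim_k\|v_{ij}x_k\|_2^2=\lim_k\|x_kv_{ij}\|_2^2
\]
thus exist and agree. As $v$ is unitary, the last two expressions show that $(t_{ij})$ is doubly stochastic. Now (\ref{fell}) yields
\[
\|\chi(v)\|\geq\sum_{i,j}q_iq_j^{-1}t_{ij}\geq\sum_{i,j}(1+\log q_i-\log q_j)t_{ij}=n_v,
\]
contrary to assumption.
\end{proof}

\begin{rem}
Parts (i) and (iii) are Tamari's dimension count \cite{Tamari}, in the form in which it is used in \cite{KT}. The Kac assumption made there plays no role in this count.
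\end{rem}

\section{Injective matrices over tensor products}\label{tensor-section}

For a non-amenable group, Bartholdi \cite{BK} builds an injective matrix with more columns than rows by separating the contributions of individual group elements. In this section we obtain such a matrix from spectral gaps alone, provided that two tensor factors are available.

\begin{thm}\label{tensor}
Let $A\subseteq B(H)$ and $A'\subseteq B(H')$ be unital subalgebras. Assume that there are unitary matrices $u$ over $A$ and $u'$ over $A'$ with $\|\Phi_u\|<1$ and $\|\Phi_{u'}\|<1$. Then there are $m<n$ and $T\in\MM_{m\times n}(A\odot A')$ such that $T$ is injective on $(H\odot H')^n$.
\end{thm}

The proof borrows three ideas from information theory: decoupling of a subsystem by a random unitary \cite{ADHW}, the ``pretty good measurement'' \cite{HW}, and the reuse of one random seed on many blocks, as in the extraction of randomness from block sources \cite{CG,NZ}. We prove the versions that we need.

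We first fix the parameters. Tensoring $u$ with an identity matrix does not change $\Phi_u$, so we may assume that $u$ and $u'$ have the same size $d\geq2$. Let $\gamma\in(0,1)$ be an upper bound for both norms. Choose positive integers $C$, $a$ and $t$, in this order, as follows. First take $C$ with $d^2\gamma^{C/4}<1$. Then take $a$ so large that
\[
J=2^a\quad\text{and}\quad N=4Ca+1
\]
satisfy $2NJ^{-1/2}<1$. Finally, writing
\[
r=d^t,\qquad \ell=Ct,\qquad k=d^{\ell a}=r^{Ca},\qquad \varps=2J^{-1/2}+2Jr^2\gamma^{\ell/4},
\]
take $t$ so large that
\begin{align}\label{parameters}
N\varps<1\quad\text{and}\quad 3J^N<r^2 .
\end{align}
This is possible because $r^2\gamma^{\ell/4}=(d^2\gamma^{C/4})^t$.

Put $E=(\CC^{d^\ell})^{\tens a}$, so that $\dim E=k$, and fix a factorization $E=R\tens Q$ with $R=\CC^r$. On $E\tens H$ define $\EE(x)=1\tens(\tr\tens\id)(x)$. Let $v\in\MM_{d^\ell}(A)$ be the product of $\ell$ copies of $u$, each acting on its own copy of $\CC^d$ and on the common space $H$. Then $\Phi_v=\Phi_u^\ell$. Write $v_i$ for $v$ acting on the $i$-th factor $\CC^{d^\ell}$ of $E$ and on $H$, and define $J$ unitaries in $\MM_k(A)$ by
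\[
w_j=v_a^{j_a}\cdots v_1^{j_1},\qquad j\in\{0,1\}^a .
\]

\begin{lem}\label{frames}
For $j\neq j'$ and Hilbert--Schmidt operators $x,y$ on $H$ we have
\[
\big|\big\langle w_j^*(1\tens y)w_j,\ w_{j'}^*(1\tens x)w_{j'}\big\rangle\big|\leq\gamma^\ell\,\|1\tens x\|_2\,\|1\tens y\|_2 .
\]
\end{lem}

\begin{proof}
Let $i$ be the first index at which $j$ and $j'$ differ. By symmetry we may assume $j_i=1$ and $j'_i=0$. Then $w_j=pv_iz$ and $w_{j'}=p'z$ for unitaries $p,p',z$, of which $p$ and $p'$ act trivially on the $i$-th factor. The inner product equals
\[
\big\langle p^*(1\tens y)p,\ v_i\,p'^*(1\tens x)p'\,v_i^*\big\rangle .
\]
Both $p^*(1\tens y)p$ and $p'^*(1\tens x)p'$ act trivially on the $i$-th factor. The compression of conjugation by $v_i$ to such operators is $\id\tens\Phi_v$, whose norm is at most $\gamma^\ell$.
\end{proof}

\begin{lem}\label{design}
There is a probability measure $\nu$ on the unitary group of $E$, supported on at most $3k^8$ points, such that
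\[
\int (g^*bg)\,x\,(g^*bg)^*\,d\nu(g)\leq2\,\EE(x)
\]
for all unitaries $b$ on $E$ of trace zero and all positive operators $x$ on $E\tens H$.
\end{lem}

\begin{proof}
Consider first the Haar measure. For $x\in B(E)$ the integral defines a unital map which commutes with all unitary conjugations, so it equals $(1-s)x+s\tr(x)1$ for some scalar $s$. Its trace as a linear map is $|\Tr b|^2=0$, so $(1-s)k^2+s=0$. Hence $s=k^2/(k^2-1)\in[1,2]$. For positive $x$ on $E\tens H$ the integral is then $(1-s)x+s\EE(x)\leq2\EE(x)$.

The integral only depends on the mean of $g\tens g\tens\bar g\tens\bar g$, which takes values in a real vector space of dimension $2k^8$. By Carath\'eodory's theorem, the Haar mean is also the mean for a measure supported on at most $2k^8+1$ points.
\end{proof}

Below, $\Av$ denotes the average in which the indices from $\{0,1\}^a$ are uniformly distributed, $g$ has law $\nu$, and all are independent. For a unit vector $\psi$ in a tensor product of Hilbert spaces, $\psi_X$ denotes its \emph{reduced density} on the factor $X$, that is, the partial trace of the rank one projection $|\psi\rangle\langle\psi|$ over the remaining factors. Recall that partial traces do not increase the trace norm.

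\begin{lem}\label{one-block}
If $L$ is finite dimensional and $\psi\in E\tens H\tens L$ is a unit vector, then
\[
\Av_{j,g}\big\|(gw_j\psi)_{R\tens L}-r^{-1}1\tens\psi_L\big\|_1\leq\varps .
\]
\end{lem}

\begin{proof}
Put $\sigma=\psi_{E\tens H}$ and $\tau_j=w_j^*\EE(w_j\sigma w_j^*)w_j$. These are positive finite rank operators of trace one. Since $\tau_j^{1/2}$ has the form $w_j^*(1\tens y)w_j$, H\"older's inequality and Lemma \ref{frames} give, for $j\neq j'$,
\[
\|\tau_j^{1/2}\tau_{j'}^{1/2}\|_1\leq\|\tau_j^{1/4}\tau_{j'}^{1/4}\|_2=\Tr(\tau_j^{1/2}\tau_{j'}^{1/2})^{1/2}\leq\gamma^{\ell/2}.
\]
Let $Z$ be the row with entries $\tau_j^{1/2}$ and let $D=\diag(\tau_j^{1/2})$. The Powers--St{\o}rmer inequality \cite{PS} states that $\|x^{1/2}-y^{1/2}\|_2^2\leq\|x-y\|_1$ for positive $x,y$. Hence
\[
\big\||Z|-D\big\|_2^2\leq\|Z^*Z-D^2\|_1\leq J^2\gamma^{\ell/2}.
\]
Write the polar decomposition as $Z=M|Z|$, where $M$ is a row with entries $M_j$. Since $Z-MD=M(|Z|-D)$, we obtain
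\begin{align}\label{tests}
\sum_jM_jM_j^*\leq1\quad\text{and}\quad\|(1-M_j)\tau_j^{1/2}\|_2\leq J\gamma^{\ell/4}.
\end{align}

For a trace class operator $x$ on $E\tens H\tens L$, set
\[
\Lambda_{j,g}(x)=\Tr_{Q\tens H}(gw_jxw_j^*g^*)-r^{-1}1\tens\Tr_{E\tens H}(x).
\]
We must estimate $\Lambda_{j,g}(e)$ for $e=|\psi\rangle\langle\psi|$, and we split $e=eM_j+e(1-M_j)$. As $\|eM_j\|_1=\|M_j^*\psi\|$, the first inequality in (\ref{tests}) gives
\begin{align}\label{first-part}
\Av_{j,g}\|\Lambda_{j,g}(eM_j)\|_1\leq2\Av_j\|M_j^*\psi\|\leq2J^{-1/2}.
\end{align}

For the other term, choose an orthogonal basis of $B(R)$ which consists of unitaries and contains $1$, for instance the products of powers of the clock and shift matrices. For $b$ in this basis put $b_{j,g}=w_j^*g^*bgw_j$. Expanding in the basis yields
\[
\Lambda_{j,g}(x)=r^{-1}\sum_{b\neq1}b^*\tens\Tr_{E\tens H}(b_{j,g}x).
\]
Operators on $E\tens H$ may be cycled under $\Tr_{E\tens H}$, and $\|b^*\|_1=r$. Therefore
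\[
\|\Lambda_{j,g}(e(1-M_j))\|_1\leq\sum_{b\neq1}\|(1-M_j)b_{j,g}\psi\| .
\]
For $b\neq1$, Lemma \ref{design} gives $\Av_g b_{j,g}\sigma b_{j,g}^*\leq2\tau_j$, and so
\[
\Av_g\|(1-M_j)b_{j,g}\psi\|^2\leq2\|(1-M_j)\tau_j^{1/2}\|_2^2\leq2J^2\gamma^{\ell/2}.
\]
Thus $\Av_{j,g}\|\Lambda_{j,g}(e(1-M_j))\|_1\leq2Jr^2\gamma^{\ell/4}$. Together with (\ref{first-part}) this proves the lemma.
\end{proof}

Now take $N$ copies $E_i=R_i\tens Q_i$ of $E$, and let a superscript $(i)$ indicate action on $E_i\tens H$. For $f=(f_1,\dots,f_N)\in(\{0,1\}^a)^N$ define
\[
U_{f,g}=g^{\tens N}w_{f_N}^{(N)}\cdots w_{f_1}^{(1)}\in\MM_{k^N}(A).
\]
It is essential for the final dimension count that the same $g$ is used in every copy.

\begin{lem}\label{many-blocks}
If $L$ is finite dimensional and $\psi\in E^{\tens N}\tens H\tens L$ is a unit vector, then
\[
\Av_{f,g}\big\|(U_{f,g}\psi)_{R^{\tens N}\tens L}-r^{-N}1\tens\psi_L\big\|_1\leq N\varps .
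\]
\end{lem}

\begin{proof}
Let $\rho_i$ be the reduced density of $U_{f,g}\psi$ on $R_i\tens\cdots\tens R_1\tens L$, so that $\rho_0=\psi_L$. By telescoping it suffices to show that $\Av\|\rho_i-r^{-1}1\tens\rho_{i-1}\|_1\leq\varps$ for each $i$.

The vector $\varphi=w_{f_{i-1}}^{(i-1)}\cdots w_{f_1}^{(1)}\psi$ depends neither on $f_i$ nor on $g$. With $L'=L\tens\bigotimes_{i'\neq i}E_{i'}$, Lemma \ref{one-block} therefore gives
\[
\Av_{f_i,g}\big\|(g^{(i)}w_{f_i}^{(i)}\varphi)_{R_i\tens L'}-r^{-1}1\tens\varphi_{L'}\big\|_1\leq\varps .
\]
For each fixed $(f,g)$, conjugate the operator inside the norm by $g$ on each of $E_1,\dots,E_{i-1}$, and then trace out $Q_1,\dots,Q_{i-1}$ and $E_{i+1},\dots,E_N$. This does not increase the trace norm. The result is $\rho_i-r^{-1}1\tens\rho_{i-1}$. Indeed, in each of the two terms, the unitaries which remain to be applied in order to reach $U_{f,g}\psi$ act only on factors that have been traced out.
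\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
Construct $U'_{f,g}$ from $u'$ in the same way. Let $\theta\colon R^{\tens N}\tens R^{\tens N}\to\CC$ be the linear functional given on the standard basis by $\theta(e_x\tens e_y)=\delta_{xy}$. For each $f$ and each $g$ in the support of $\nu$, consider
\[
T_{f,g}=(\theta\tens\id)(U_{f,g}\tens U'_{f,g})\colon(E^{\tens N}\tens H)\odot(E^{\tens N}\tens H')\longrightarrow(Q^{\tens N}\tens H)\odot(Q^{\tens N}\tens H').
\]
This is a matrix over $A\odot A'$ with $n=k^{2N}$ columns and $r^{-2N}n$ rows. Let $T$ be obtained by stacking all the $T_{f,g}$. Since $k^8=r^{8Ca}=r^{2N-2}$, it follows from (\ref{parameters}) that the number $m$ of rows of $T$ satisfies
\[
m\leq J^N\cdot3k^8\cdot r^{-2N}n=3J^Nr^{-2}n<n .
\]

Let $\zeta\neq0$ be a vector in the domain of $T$. After rescaling, it has a finite Schmidt decomposition $\zeta=\sum_\mu s_\mu\,\xi_\mu\tens\eta_\mu$, where $(\xi_\mu)$ and $(\eta_\mu)$ are orthonormal, $s_\mu>0$ and $\sum_\mu s_\mu=1$. Let $L$ have orthonormal basis $(e_\mu)$, and form the unit vectors
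\[
\psi=\sum_\mu\sqrt{s_\mu}\,\xi_\mu\tens e_\mu,\qquad\psi'=\sum_\mu\sqrt{s_\mu}\,\eta_\mu\tens e_\mu .
\]
Both have reduced density $\diag(s_\mu)$ on $L$. Put $\omega=r^{-N}1\tens\diag(s_\mu)$. By Lemma \ref{many-blocks} and (\ref{parameters}), there is a pair $(f,g)$ for which the reduced densities $\rho$ and $\rho'$ of $U_{f,g}\psi$ and $U'_{f,g}\psi'$ on $R^{\tens N}\tens L$ satisfy
\[
\|\rho-\omega\|_1+\|\rho'-\omega\|_1<2 .
\]
Transposition preserves the trace norm and fixes $\omega$, so $\|\rho-\rho'^{\,\mathsf T}\|_1<2$. The positive trace one matrices $\rho$ and $\rho'^{\,\mathsf T}$ therefore do not have orthogonal supports, which means that $\Tr(\rho\rho'^{\,\mathsf T})>0$.

Let $(e_p)$ be the standard basis of $R^{\tens N}\tens L$, and write $U_{f,g}\psi=\sum_pe_p\tens\tilde\xi_p$ and $U'_{f,g}\psi'=\sum_pe_p\tens\tilde\eta_p$. By construction $T_{f,g}\zeta=\sum_p\tilde\xi_p\tens\tilde\eta_p$, and hence
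\[
\|T_{f,g}\zeta\|^2=\sum_{p,q}\langle\tilde\xi_q,\tilde\xi_p\rangle\langle\tilde\eta_q,\tilde\eta_p\rangle=\sum_{p,q}\rho_{pq}\rho'_{pq}=\Tr(\rho\rho'^{\,\mathsf T})>0 .
\]
Thus $T\zeta\neq0$.
\end{proof}

\begin{cor}\label{product}
If neither $\GG_1$ nor $\GG_2$ is coamenable, then $\Pol(\GG_1\times\GG_2)$ does not satisfy the strong rank condition.
\end{cor}

\begin{proof}
By Theorem \ref{criteria} and Proposition \ref{expansion}(iv), Theorem \ref{tensor} applies to the algebras $\Pol(\GG_i)\subseteq B(L^2(\GG_i))$. Moreover, $L^2(\GG_1)\odot L^2(\GG_2)$ contains $\Pol(\GG_1\times\GG_2)$ as a left module.
\end{proof}

\section{A sharpness result}

We now work with a single quantum group, which is of Kac type throughout this section. The construction in \cite{BK} requires the expansion constant of a subset $S$ of a group to exceed the logarithm of its cardinality, a loss which is compensated by enlarging $S$. We show that under an exactness assumption there is no loss at all, so that the bound in Proposition \ref{expansion}(i) is optimal.

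\begin{thm}\label{sharp}
Let $\GG$ be of Kac type, let $S\subseteq\Irred(\GG)$ be finite and non-empty, and assume that the unital $C^*$-algebra $C_S\subseteq C(\GG)_\red$ generated by $W_S$ is exact. If $p,q$ are positive integers with $p/q<\iota(S)$, then $\MM_{qN\times pN}(W_S)$ contains an injective matrix for all sufficiently large $N$. Consequently
\[
\iota(S)=\sup\{n/m\mid\MM_{m\times n}(W_S)\text{ contains an injective matrix}\}.
\]
\end{thm}

The matrix will be Gaussian. The difficulty is that one fixed size $N$ has to work on all the spaces $W_F$ at once, and for this we rely on a theorem of Haagerup and Thorbj{\o}rnsen.

\begin{thm}[\cite{HT}]\label{HT}
Let $b_1,\dots,b_s\in B(H,K)$ be such that all $b_i^*b_j$ lie in an exact $C^*$-subalgebra of $B(H)$. Assume that $\sum_ib_i^*b_i=c1$ with $c\geq1$ and that $\|\sum_ib_ib_i^*\|\leq1$. For each $N$, let $G_1^{(N)},\dots,G_s^{(N)}$ be $N\times N$ matrices whose entries are independent centered complex Gaussians of variance $1/N$, and put $\Sigma_N=\sum_ib_i\tens G_i^{(N)}$. Then, almost surely,
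\[
\liminf_{N\to\infty}\ \min\operatorname{sp}(\Sigma_N^*\Sigma_N)\geq(\sqrt c-1)^2 .
\]
\end{thm}

Three lemmas are needed to arrange these hypotheses. Put $\Delta^{(2)}=(\Delta\tens\id)\Delta$. By invariance of $h$ and the cancellation property of $\Pol(\GG)$, the formula
\[
V(x\tens y\tens z)=\Delta^{(2)}(y)(x\tens1\tens z),\qquad x,y,z\in\Pol(\GG),
\]
defines a unitary on $L^2(\GG)^{\tens3}$. For $x\in B(L^2(\GG))$ let $\delta(x)=V(1\tens x\tens1)V^*$. Writing $P_\alpha$ for $P_{\{\alpha\}}$, we have
\begin{align}\label{covariance}
\delta(P_\alpha)=1\tens P_\alpha\tens1\quad\text{and}\quad\delta(u_{ij})=\sum_{k,l}u_{ik}\tens u_{kl}\tens u_{lj}
\end{align}
for $\alpha,u\in\Irred(\GG)$. We extend $h$ to $B(L^2(\GG))$ as the vector state of $1$. We let $v$ run through the matrix coefficients $u_{ij}$ with $u\in S$, and put
\[
w(\alpha,\beta)=\sum_v\|P_\beta vP_\alpha\|_2^2 .
\]
Note that $w(\alpha,\beta)>0$ if and only if $\beta\in S\{\alpha\}$.

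\begin{lem}\label{central}
For $x\in B(L^2(\GG))$ we have $(h\tens\id\tens h)\delta(x)=\sum_\alpha n_\alpha^{-2}\Tr(P_\alpha x)P_\alpha$. Moreover,
\[
\sum_vv^*P_\beta v=\sum_\alpha\frac{w(\alpha,\beta)}{n_\alpha^2}P_\alpha\quad\text{and}\quad\sum_vvP_\alpha v^*=\sum_\beta\frac{w(\alpha,\beta)}{n_\beta^2}P_\beta .
\]
\end{lem}

\begin{proof}
Since $\GG$ is of Kac type, the vectors $e^u_{ij}=\sqrt{n_u}\,u_{ij}$ with $u\in\Irred(\GG)$ form an orthonormal basis of $L^2(\GG)$, and
\[
V=\sum_u\sum_{i,j,k,l}u_{ik}\tens|e^u_{kl}\rangle\langle e^u_{ij}|\tens u_{lj}.
\]
The first formula follows by inserting this in $\delta(x)$ and using the orthogonality relations $h(u_{ik}(u'_{i'k'})^*)=n_u^{-1}\delta_{uu'}\delta_{ii'}\delta_{kk'}$ in the two outer legs.

In the Kac case both $(u_{ij})$ and $(u_{ij}^*)$ are unitary. For $z=\sum_{i,j}u_{ij}^*P_\beta u_{ij}$, equation (\ref{covariance}) therefore gives
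\[
\delta(z)=\sum_{k,l,k',l'}\Big(\sum_iu_{ik}^*u_{ik'}\Big)\tens u_{kl}^*P_\beta u_{k'l'}\tens\Big(\sum_ju_{lj}^*u_{l'j}\Big)=1\tens z\tens1 .
\]
The same holds for $z=\sum_{i,j}u_{ij}P_\alpha u_{ij}^*$. In both cases $z=(h\tens\id\tens h)\delta(z)$. Applying the first formula and summing over $u\in S$ gives the other two.
\end{proof}

The next lemma is a version of Sinkhorn's matrix scaling \cite{Sinkhorn}, with the usual variational proof.

\begin{lem}\label{scaling}
Let $0<c<\iota(S)$ and let $F\subseteq\Irred(\GG)$ be finite and non-empty. Then there are operators $X_F=\sum_{\alpha\in F}x_\alpha P_\alpha$ and $Y_F=\sum_{\beta\in SF}y_\beta P_\beta$, with all $x_\alpha,y_\beta>0$, such that $a_{v,F}=Y_F^{1/2}vX_F^{1/2}$ satisfies
\[
\sum_va_{v,F}^*a_{v,F}=cP_F\quad\text{and}\quad\sum_va_{v,F}a_{v,F}^*\leq1 .
\]
\end{lem}

\begin{proof}
Consider the function on $\RR^F$ given by
\[
\varphi(t)=\sum_{\beta\in SF}n_\beta^2\log\Big(1+\sum_{\alpha\in F}w(\alpha,\beta)e^{t_\alpha}\Big)-c\sum_{\alpha\in F}n_\alpha^2t_\alpha .
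\]
Let $t_\alpha^\pm$ be the positive and negative parts of $t_\alpha$, and put $F_s=\{\alpha\in F\mid t_\alpha>s\}$. Up to an additive constant independent of $t$, the first sum is bounded below by
\[
\sum_{\beta\in SF}n_\beta^2\max_{\alpha\in F,\ w(\alpha,\beta)>0}t_\alpha^+=\int_0^\infty|SF_s|\,ds\geq\iota(S)\int_0^\infty|F_s|\,ds=\iota(S)\sum_{\alpha\in F}n_\alpha^2t_\alpha^+ .
\]
Hence, up to the same constant, $\varphi(t)$ dominates $\sum_\alpha n_\alpha^2((\iota(S)-c)t_\alpha^++ct_\alpha^-)$. So $\varphi$ attains its minimum at some point $t$. Put
\[
x_\alpha=e^{t_\alpha},\qquad y_\beta=n_\beta^2\Big(1+\sum_{\alpha\in F}w(\alpha,\beta)x_\alpha\Big)^{-1}.
\]
The vanishing of the gradient says that $x_\alpha\sum_\beta w(\alpha,\beta)y_\beta=cn_\alpha^2$, and by definition $y_\beta\sum_\alpha w(\alpha,\beta)x_\alpha\leq n_\beta^2$. By Lemma \ref{central} these are the two required relations.
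\end{proof}

The last lemma plays the role which, for a group, is played by the exactness of its uniform Roe algebra \cite{Ozawa}.

\begin{lem}\label{exact}
Let $C$ and $D$ be unital $C^*$-algebras, with $C$ exact, and let $\phi$ be a faithful state on $C$. If $B\subseteq D\tens C$ is a $C^*$-subalgebra such that $(\id\tens\phi)(B)$ lies in a commutative $C^*$-subalgebra $Z\subseteq D$, then $B$ is exact.
\end{lem}

\begin{proof}
Let $I$ be a closed ideal in a $C^*$-algebra $Y$, and let $x\in B\tens Y$ vanish in $B\tens(Y/I)$. We must show that $x\in B\tens I$. Regard $x$ as an element of $D\tens Y\tens C$. The element $z=(\id\tens\id\tens\phi)(x^*x)$ lies in $Z\tens Y$ and vanishes in $Z\tens(Y/I)$. As $Z$ is commutative, $z\in Z\tens I\subseteq D\tens I$.

Let $\pi$ be the quotient map of $D\tens Y$ by $D\tens I$. Then
\[
(\id\tens\phi)\big((\pi\tens\id)(x^*x)\big)=\pi(z)=0 .
\]
Slicing by a faithful state is faithful on a minimal tensor product, so $(\pi\tens\id)(x)=0$. Exactness of $C$ now gives $x\in D\tens I\tens C$. Hence $x$ is the norm limit of its products with an approximate unit of $I$, and these products belong to $B\tens I$.
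\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $c$ with $p/q<c<\iota(S)$. Letting $F$ run through all non-empty finite subsets of $\Irred(\GG)$, put
\[
K=\bigoplus_FL^2(\GG),\qquad H=\bigoplus_FW_F\subseteq K,\qquad a_v=\bigoplus_Fa_{v,F}\in B(K),
\]
with $a_{v,F}$ as in Lemma \ref{scaling}. Then $\sum_va_va_v^*\leq1$, and $c^{-1}\sum_va_v^*a_v$ is the projection onto $H$.

We claim that the unital $C^*$-algebra $B$ generated by the $a_v$ is exact. Conjugating by $V$ in each summand, we regard $\delta$ as an injective $*$-homomorphism on $B$. Since $X_F$ and $Y_F$ are combinations of the projections $P_\alpha$, equation (\ref{covariance}) gives
\[
\delta(a_{u_{ij}})=\sum_{k,l}u_{ik}\tens a_{u_{kl}}\tens u_{lj},\qquad u\in S.
\]
Thus $\delta(B)\subseteq C_S\tens B\tens C_S$. The elements of $B$ preserve each summand of $K$. By Lemma \ref{central}, the map $h\tens\id\tens h$ therefore sends $\delta(B)$ into the commutative algebra of operators which are scalar on each $W_{\{\alpha\}}$ in each summand. The algebra $C_S\tens C_S$ is exact and $h\tens h$ is faithful on it, so the claim follows from Lemma \ref{exact} with $D=B(K)$.

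Let $e_{\mu\nu}$ be the matrix units of $\MM_{q\times p}(\CC)$, and consider the operators
\[
b_{v,\mu,\nu}=p^{-1/2}a_v|_H\tens e_{\mu\nu}\colon H\tens\CC^p\longrightarrow K\tens\CC^q .
\]
They satisfy $\sum b^*b=(cq/p)1$ and $\sum bb^*\leq1$, and all products $b^*b'$ lie in a corner of the exact algebra $B\tens\MM_p(\CC)$. Since $cq/p>1$, Theorem \ref{HT} provides, for every sufficiently large $N$, matrices $g_v\in\MM_{qN\times pN}(\CC)$ such that $\sum_va_v\tens g_v$ is injective on $H\tens\CC^{pN}$.

Put $T=\sum_vv\tens g_v\in\MM_{qN\times pN}(W_S)$. On the summand indexed by $F$, the injective operator above equals
\[
(Y_F^{1/2}\tens1)\,T\,(X_F^{1/2}\tens1).
\]
As $X_F$ is invertible on $W_F$, we conclude that $T$ is injective on $W_F^{pN}$. This holds for every $F$, so $T$ is injective on $\Pol(\GG)^{pN}$. The formula for $\iota(S)$ now follows from Proposition \ref{expansion}(i).
\end{proof}

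\begin{cor}\label{single}
Let $\GG$ be of Kac type, and assume that it has a finite dimensional unitary corepresentation $v$ with $\|\chi(v)\|<n_v$ whose coefficients generate an exact $C^*$-algebra. Then $\Pol(\GG)$ does not satisfy the strong rank condition. This applies in particular if $C(\GG)_\red$ is exact and $\GG$ is not coamenable.
\end{cor}

\begin{proof}
Let $S$ be the set of irreducible components of $1\oplus v$. Then $\iota(S)>1$ by Proposition \ref{expansion}(ii) and (iv), and Theorem \ref{sharp} applies. The last assertion follows from Theorem \ref{criteria}, since exactness passes to $C^*$-subalgebras.
\end{proof}

\section{The Ore condition and zero-divisors}

Kielak \cite{BK} observed that, over a domain, an injective matrix with more columns than rows is incompatible with the Ore condition. We combine this observation with the two preceding sections.

\begin{proof}[Proof of Theorem \ref{main}]
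If $\GG$ is coamenable then so is $\HH$, and (ii) follows from Proposition \ref{expansion}(i) and (iii). The converse is Corollary \ref{product} in situation (a) and Corollary \ref{single} in situation (b).

Assume that $A=\Pol(\HH)$ is a domain. If (ii) holds and $a,s\in A$ with $s\neq0$, then the row $(a,-s)$ is not injective. So $at=sb$ for some $(t,b)\neq(0,0)$, and $t\neq0$ because $s$ is not a zero-divisor. This is (iii). Conversely, if (iii) holds, then a matrix with more columns than rows kills a non-zero vector over the skew field of right fractions of $A$. Clearing a common right denominator gives such a vector over $A$, so (ii) holds.

Finally, assume that $\GG$, and hence $\HH$, is of Kac type, and put $M=L^\infty(\HH)$. The implication (i)$\Rightarrow$(v) is Kyed's dimension flatness theorem \cite[Theorem 6.1]{Kyed} applied to $\HH$.

To see that (v) implies (iv), let $T\in\MM_{m\times n}(A)$ be injective, and let $e\in\MM_n(M)$ be the projection onto its kernel in $L^2(\HH)^n$. Right multiplication by $T^*$ on row vectors is an injective map $A^n\to A^m$ of left modules. Its cokernel $X$ satisfies
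\[
\Tor_1^A(M,X)=\{y\in M^n\mid yT^*=0\}=M^ne .
\]
This module has dimension $\sum_ih(e_{ii})$, so (v) forces $e=0$.

If (iv) holds and $T\in\MM_{m\times n}(A)$ is injective, then the polar part of $T$ is an isometry in $\MM_{m\times n}(M)$. Taking traces gives $n\leq m$, which is (ii).
\end{proof}

Non-zero right noetherian rings satisfy the strong rank condition \cite[\S1D]{Lam}. We therefore obtain a quantum version of the fact, recorded in \cite{KL}, that groups with noetherian group rings are amenable.

\begin{cor}
If $\Pol(\GG)\odot\Pol(\GG)$ is right noetherian, then $\GG$ is coamenable. If $\GG$ is of Kac type and $C(\GG)_\red$ is exact, it suffices that $\Pol(\GG)$ is right noetherian.
\end{cor}

\end{document}
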